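\documentclass[12pt,a4paper]{article}
\usepackage{geometry,amssymb,amsmath,amsthm,bm,mathtools,microtype}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Sharp conditions for joint universality\\ on the half plane of absolute convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\p}[1]{\left(#1\right)}
\newcommand{\av}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

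\begin{document}
\maketitle

\begin{abstract}
Andersson proved that orthogonal Euler products with a bounded fourth moment at the primes are jointly universal to the right of $\Re(s)=1$, once the variable is scaled by a small factor $\delta$ and large constants are added. Assuming only an upper bound of Mertens type, we replace his hypotheses by an independence condition that is necessary and sufficient. We determine exactly which functions the logarithms of the Euler products can approximate. For a class containing the Dirichlet and Artin $L$-functions we also find how large $\delta$ may be. For the Riemann zeta-function on a continuum $K$, with added constant $C$, the threshold is asymptotic to $e^\gamma/(\beta(K)|C|\log|C|)$, where $\beta(K)$ is defined by harmonic measure.
\end{abstract}

\section{Introduction and main results}

Andersson \cite{A1,A2} discovered that a form of Voronin's universality theorem survives at the line $\Re(s)=1$ if the variable is rescaled, and in \cite{A3} he extended this to general families of Dirichlet series. His main theorem concerns the statement
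\begin{gather}\label{U}
\liminf_{T\to\infty}\frac1T\operatorname{meas}\Big\{t\in[0,T]:\max_{1\le k\le n}\max_{s\in K}\abs{L_k(1+it+\delta s)+C_k-f_k(s)}<\varepsilon\Big\}>0.
\end{gather}
He proves it for large $|C_k|$ and small $\delta$ under three hypotheses on the coefficients at the primes: a lower bound for the first moment, an upper bound for the fourth moment, and pairwise orthogonality. Here we determine for which series, and for which $\delta$, the statement is true.

Throughout, $K$ is a compact subset of $\HH=\{\Re(s)>0\}$, and $\cH(K)$ consists of the functions continuous on $K$ and analytic in its interior. We write $C_-=\min_k|C_k|$ and $C_+=\max_k|C_k|$. On $\C^n$ we use the Euclidean norm, the standard basis $\bm e_k$ and the bilinear product $\bu\cdot\bm z=\sum u_kz_k$. Finally, $\cW$ is the algebra of Dirichlet series that converge absolutely at $s=1$.

\begin{defn}
A Dirichlet series $L$ is \emph{admissible} if $L=Ae^P+B$, where $A,B\in\cW$, $A\not\equiv0$, and $P(s)=\sum_pc(p)p^{-s}$ satisfies $c(p)=o(p)$ and
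\begin{gather}\label{Mertens}
\sum_{p\le x}\frac{|c(p)|\log p}{p}\ll\log x .
\end{gather}
It is of \emph{Euler type} if moreover $L=e^{P+R}$ with $R\in\cW$. Then we put $\log L=P+R$.
\end{defn}

By H\"older's inequality, all series of standard type in the sense of \cite{A3} are admissible. For a family $L_1,\dots,L_n$ we write $\bm c(p)=(c_1(p),\dots,c_n(p))$, and similarly $\bm L$, $\bm P$, $\bm R$, $\bm C$.

\begin{defn}
The series $L_1,\dots,L_n$ are \emph{jointly universal} if for every $K$ with connected complement, all $f_k\in\cH(K)$ and every $\varepsilon>0$ there is a $C_0$ with the following property: if $C_-\ge C_0$, then \eqref{U} holds for all sufficiently small $\delta>0$. They are \emph{jointly universal with comparable constants} if for each $\Theta\ge1$ this holds under the restriction $C_+\le\Theta C_-$, with $C_0$ depending also on $\Theta$.
\end{defn}

The range of $\delta$ has to depend on $\bm C$, since $L_k(1+it+\delta s)$ is bounded for fixed $\delta$. This dependence is present in the proof of \cite[Theorem 1]{A3}, although not in its wording. Theorem \ref{T4} below quantifies it.

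\begin{defn}
For continuous $\phi:[0,1]\to\C^n$ let
\begin{gather*}
D(\phi)=\liminf_{x\to\infty}\frac1{\log x}\sum_{p\le x}\abs{\phi\p{\frac{\log p}{\log x}}\cdot\bm c(p)}\frac{\log p}p .
\end{gather*}
The series are \emph{independent} if $D(\bu)>0$ for every constant vector $\bu\ne0$. They are \emph{locally independent} if $\inf D(\phi)>0$, where $\phi$ runs over the functions having some component identically equal to $1$.
\end{defn}

\begin{thm}\label{T1}
Let $L_1,\dots,L_n$ be admissible.
\begin{enumerate}
\item[(a)] If they are independent, they are jointly universal with comparable constants.
\item[(b)] If they are locally independent, they are jointly universal.
\end{enumerate}
For series of Euler type, the converses of (a) and (b) are also true.
\end{thm}

Local independence implies independence. In Section \ref{examples} we show that the two notions differ, and that \eqref{Mertens} cannot be omitted. To compare with \cite{A3}, put
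\begin{gather*}
\av{a}=\frac1{\log(1+\xi)}\sum_{N<p\le N^{1+\xi}}\frac{a(p)}p,\qquad
\mu(\bu)=\inf_{\xi>0}\ \liminf_{N\to\infty}\ \av{|\bu\cdot\bm c|}.
\end{gather*}
Approximating $\phi$ by step functions gives $D(\phi)\ge\inf_y\mu(\phi(y))$. So the series are locally independent if $\inf_{|\bu|=1}\mu(\bu)>0$.

\begin{cor}\label{C1}
Let $L_1,\dots,L_n$ be admissible, and let $q>2$ and $\lambda,\Lambda>0$. Suppose that for each $\xi>0$, as $N\to\infty$,
\begin{gather*}
\av{|c_k|^2}\ge\lambda^2+o(1),\qquad \av{|c_k|^q}\le\Lambda+o(1),\qquad \av{c_j\overline{c_k}}=o(1)\quad(j\ne k).
\end{gather*}
Then the series are jointly universal. If $q=4$, then $\mu(\bu)\ge\lambda^3|\bu|/(n\sqrt\Lambda)$.
\end{cor}

\begin{proof}
Let $|\bu|=1$, $U=\bu\cdot\bm c$ and $\norm U_r=\av{|U|^r}^{1/r}$. We omit terms $o(1)$. We have $\norm U_2^2=\sum|u_k|^2\av{|c_k|^2}\ge\lambda^2$ and $\norm U_q\le\sqrt n\,\Lambda^{1/q}$. H\"older's inequality $\norm U_2^{2q-2}\le\norm U_1^{q-2}\norm U_q^q$ then gives $\mu(\bu)\gg1$, so Theorem \ref{T1}(b) applies. For $q=4$,
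\begin{gather*}
\lambda^2\norm U_2^2\le\sum_k|\av{U\overline{c_k}}|^2\le n\sqrt\Lambda\,\norm U_{4/3}^2\le n\sqrt\Lambda\,\norm U_1\norm U_2. \qedhere
\end{gather*}
\end{proof}

The case $q=4$ contains \cite[Theorem 1]{A3}.\footnote{We read orthogonality there as referring to the coefficients of the Euler products, which is how the proof uses it.} For $q=2$ the corollary is false, see Section \ref{examples}. In the critical strip, sufficient conditions of orthogonality type for the Selberg class are due to Lee, Nakamura and Pa\'nkowski \cite{LNP}. Pa\'nkowski \cite{Pan} has recently weakened them to the existence of a positive definite matrix of correlations.

For the symmetric cube in the next corollary, the hypothesis of \cite{A3} would amount to a bound for the twelfth moment of the Hecke eigenvalues.

\begin{cor}
Let $\pi$ be generated by a Hecke--Maass cusp form for $\mathrm{SL}_2(\mathbb Z)$. Then the four functions $L(s,\operatorname{Sym}^j\pi)$, $0\le j\le3$, are jointly universal.
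\end{cor}

\begin{proof}
The $\operatorname{Sym}^j\pi$ are cuspidal for $j\le4$ \cite{GJ,Kim,KS}, and the Satake parameters $\alpha_p^{\pm1}$ of $\pi$ satisfy $1\le|\alpha_p|\le p^{7/64}$ \cite[Appendix 2]{Kim}. At $s=1$, the function $L(s,\operatorname{Sym}^i\pi\times\operatorname{Sym}^j\pi)$ has a simple pole if $i=j$, and is finite and nonzero otherwise \cite{JS,Sha}.

Karamata's Tauberian theorem, applied to the logarithmic derivative for $i=j=4$, gives $\limsup_N\av{|\alpha_p|^8}\ll1$. This is the moment bound with $q=8/3$. It also gives $\sum_p|\alpha_p|^{12}p^{-2}\log p<\infty$, so higher prime powers are negligible for $i,j\le3$. Hence $\sum_p|\bu\cdot\bm c(p)|^2p^{-1-\delta}\log p\sim|\bu|^2/\delta$ as $\delta\to0$. Karamata's theorem gives $\av{|\bu\cdot\bm c|^2}\to|\bu|^2$, and Corollary \ref{C1} applies.
\end{proof}

By \cite{JS,LRS}, every unitary cuspidal $L$-function on $\mathrm{GL}_m$ over $\mathbb Q$ is of Euler type. So Theorem \ref{T1} gives an unconditional criterion for all of them. We do not prove that distinct cusp forms always satisfy it.

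The next result extends \cite[Theorem 2]{A3}, which treats linear forms in orthogonal series.

\begin{thm}\label{T2}
Let $L_1,\dots,L_n$ be admissible and independent. Let $Q$ be a homogeneous polynomial with an irreducible factor of multiplicity one that is not a constant multiple of a variable. If $K$ has connected complement, $f\in\cH(K)$ and $\varepsilon>0$, then for all sufficiently small $\delta>0$ the set of $t$ with
\begin{gather*}
\max_{s\in K}\abs{Q(\bm L(1+it+\delta s))-f(s)}<\varepsilon
\end{gather*}
has positive lower density. For series of Euler type, no other homogeneous polynomial has this property.
\end{thm}

\begin{proof}
By the Nullstellensatz there is a $\bm b$ with $Q(\bm b)=0$, $\nabla Q(\bm b)\ne0$ and all $b_k\ne0$. Choose $\bu$ with $\bu\cdot\nabla Q(\bm b)=1$. Section \ref{suff} provides numbers $z_k$ such that Theorem \ref{T1}(a) holds for the series $w(L_k-z_k)$, with $C_0$ independent of $w\ne0$. Apply this with precision $\varepsilon'<1$ and
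\begin{gather*}
w=C^{1-1/\deg Q},\qquad C_k=wz_k-Cb_k,\qquad f_k=u_kf,
\end{gather*}
where $C>0$ is large. We get $w\bm L=C\bm b+f\bu+O(\varepsilon')$, and so $Q(\bm L)=f+O(\varepsilon'+1/C)$.

If $Q$ has no such factor and the series are of Euler type, then $Q(\bm L)$ has no simple zero in $\Re(s)>1$. By Rouch\'e's theorem we cannot approximate $s-1$ on $|s-1|\le\frac12$.
\end{proof}

We next replace the sufficient condition of \cite[Theorem 3]{A3} by the exact one. We assume only that
\begin{gather}\label{div}
\sum_p\frac{|\bu\cdot\bm c(p)|}p=\infty\qquad(\bu\ne0).
\end{gather}
This follows from independence, and it is needed even to approximate all constants.

\begin{thm}\label{T3}
Let $L_1,\dots,L_n$ be of Euler type and satisfy \eqref{div}. Let $K$ be infinite and let $\bm f:K\to\C^n$ be continuous. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ and all sufficiently small $\delta>0$, there is a real $t$ with
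\begin{gather}\label{logapp}
\max_{1\le k\le n}\max_{s\in K}\abs{\log L_k(1+it+\delta s)-f_k(s)}<\varepsilon .
\end{gather}
\item[(ii)] There are $\bm b\in\C^n$ and a measurable function $\bm g$ such that
\begin{gather*}
\bm f(s)=\bm b+\int_0^\infty\bm g(x)(e^{-sx}-e^{-x})\,dx,\qquad x|\bu\cdot\bm g(x)|\le\mu(\bu)\quad(x>0,\ \bu\in\C^n).
\end{gather*}
\item[(iii)] For all $\varepsilon,N>0$, all unimodular numbers $a_p$ and all sufficiently small $\delta>0$, the set of $t$ satisfying \eqref{logapp} and $\max_{p\le N}|p^{-it}-a_p|<\varepsilon$ has positive lower density.
\end{enumerate}
\end{thm}

For all the characters modulo $q$, the condition in (ii) says that $|\sum_\chi\overline{\chi(a)}\,xg_\chi(x)|\le1$ whenever $(a,q)=1$. In \cite[Theorem 3]{A2} it is assumed that $\sum_\chi|xg_\chi(x)|\le1$. Under the hypotheses of \cite[Theorem 3]{A3}, Corollary \ref{C1} shows that $|xg_k(x)|\le\lambda^3/\sqrt{n^3\Lambda}$ suffices.\footnote{The bound stated there has $\lambda^{3/2}/8$ in place of $\lambda^3$. It is smaller than ours for $\lambda>1/4$. For $\lambda<1/4$ it cannot hold, since $\zeta(s)^\lambda$ has order $(\lambda,\lambda^4)$ and its exact bound is $|xg(x)|\le\lambda$.}

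To find the range of $\delta$ we need better distributed coefficients.

\begin{defn}
Series $L_1,\dots,L_n$ of Euler type are \emph{regular} if for some $\theta>0$ we have $\bm c(p)\ll p^{1-\theta}$ and $\bm R$ converges absolutely at $1-\theta$, and if for each $\bu\ne0$ the quantity
\begin{gather*}
\frac1{\sqrt X}\sum_{X<\log p\le X+\sqrt X}|\bu\cdot\bm c(p)|\frac{\log p}p
\end{gather*}
has a positive limit as $X\to\infty$. The limit is then $\mu(\bu)$, and $\mu$ is a norm.
\end{defn}

By Chebotarev's theorem, Artin $L$-functions over $\mathbb Q$ with linearly independent characters are regular. This includes Dirichlet $L$-functions with inequivalent characters.

Let $K$ be a continuum, by which we mean that it is connected and has more than one point, and let its complement be connected. Let $w_K$ be the bounded harmonic function on $\HH\setminus K$ with boundary values $1$ on $K$ and $0$ on $i\R$. Put
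\begin{gather*}
\beta(K)=\lim_{x\to+\infty}x\,w_K(x)\in(0,\infty),\\
\sigma(\bm C)=\sup\Big\{\sigma>0:\ \max_k|L_k(1+\sigma+it)+C_k|<1\text{ for some real }t\Big\}.
\end{gather*}
For the disc $|s-a|\le r$, where $a>r$, we have $\beta(K)=2\sqrt{a^2-r^2}/\operatorname{arcosh}(a/r)$. The number $\sigma(\bm C)$ involves values at a single point only. For regular series it lies between two fixed negative powers of $C_+$, see Section \ref{size}. Below, $\gamma$ is Euler's constant.

\begin{thm}\label{T4}
Let $L_1,\dots,L_n$ be regular, let $K$ be a continuum with connected complement, and let $f_k\in\cH(K)$, $\varepsilon>0$ and $0<\eta<1$. There is a $C_0$ such that the following hold whenever $C_-\ge C_0$.
\begin{enumerate}
\item[(a)] If $\displaystyle 0<\delta\le(1-\eta)\frac{e^\gamma\sigma(\bm C)}{\beta(K)\log C_+}$, then \eqref{U} is true.
\item[(b)] If $\displaystyle \delta\ge(1+\eta)\frac{e^\gamma\sigma(\bm C)}{\beta(K)\log C_-}$, then no real $t$ satisfies the inequality inside \eqref{U}.
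\end{enumerate}
\end{thm}

The two bounds agree asymptotically when $\log C_+\sim\log C_-$, in particular for comparable constants. For $\zeta(s)$ we show in Section \ref{size} that $\sigma(C)\sim1/|C|$, which gives the following.

\begin{cor}
Let $K,f,\varepsilon,\eta$ be as in Theorem \ref{T4}, let $|C|$ be sufficiently large, and put
\begin{gather*}
\delta^*=\frac{e^\gamma}{\beta(K)\,|C|\log|C|}.
\end{gather*}
The set of $t$ with $\max_{s\in K}|\zeta(1+it+\delta s)+C-f(s)|<\varepsilon$ has positive lower density if $0<\delta\le(1-\eta)\delta^*$, and is empty if $\delta\ge(1+\eta)\delta^*$.
\end{cor}

The idea of letting the small primes produce a constant, and the primes with $\log p\asymp1/\delta$ a Laplace transform, is Andersson's. We replace his constructions by duality and entire functions, in the tradition of Bagchi \cite{Bagchi}. The closest earlier result to Theorem \ref{T4} that we know is in \cite{A0}, where the signs $\operatorname{sgn}\sin(\frac12\delta\log p)$ solve extremal problems for $|\zeta(1+it)|$ on intervals of length $\delta$. In our problem the extremal signs are periodic in $\sqrt{\log p}$.

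\section{Proof of Theorem \ref{T3}}

Put $\bv_p=\bm c(p)/p$ and $\alpha=\min_K\Re(s)$. Fix $M$ with $\sum_{\log p\le X}|\bv_p|\log p\le MX$ for all $X>0$. For nonincreasing $\psi\ge0$, partial summation gives
\begin{gather}\label{ps}
\sum_p|\bv_p|\,(\delta\log p)\,\psi(\delta\log p)\le M\int_0^\infty\psi(x)\,dx .
\end{gather}
For $\Phi:(0,\infty)\to\C^n$ define
\begin{gather*}
h_\delta(\Phi)=\sum_p|\bv_p\cdot\Phi(\delta\log p)|,\qquad h(\Phi)=\liminf_{\delta\to0}h_\delta(\Phi),\qquad \norm\Phi_*=\sup_{x>0}\frac{|\Phi(x)|e^{\alpha x/2}}x .
\end{gather*}
For functions of finite norm, \eqref{ps} gives
\begin{gather}\label{lip}
|h_\delta(\Phi_1)-h_\delta(\Phi_2)|\le 2M\alpha^{-1}\norm{\Phi_1-\Phi_2}_* ,
\end{gather}
and the same bound follows for $h$.

Let $\cM$ be the space of $n$-tuples $\nu=(\nu_1,\dots,\nu_n)$ of complex measures on $K$, with norm $\norm\nu=\sum\norm{\nu_k}$ and pairing $\nu(\bm F)=\sum\int F_k\,d\nu_k$. Let $\cM_0$ be the subspace where every $\nu_k(K)=0$. Each $\nu$ has the entire transform
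\begin{gather*}
\hat\nu(x)=\Big(\int_Ke^{-sx}\,d\nu_k(s)\Big)_{k=1}^n .
\end{gather*}
For $\nu\in\cM_0$ and $x\ge0$ we have $|\hat\nu(x)|\le\norm\nu\operatorname{diam}(K)\,xe^{-\alpha x}$. If a sequence in $\cM_0$ converges weak*, then the functions $\hat\nu(x)/x$ converge locally uniformly on $\C$. Hence the transforms converge in $\norm\cdot_*$. In particular, $h(\hat\nu)$ is weak* continuous on bounded subsets of $\cM_0$.

Theorems \ref{T1} and \ref{T3} both rest on the following lemma, which is proved in Section \ref{sec4}.

\begin{lem}\label{L1}
Assume \eqref{div}. Let $\bm F:K\to\C^n$ be continuous, let $\varepsilon_1,\dots,\varepsilon_n>0$, and suppose that
\begin{gather}\label{dual}
|\nu(\bm F)|\le h(\hat\nu)+\sum_k\varepsilon_k\norm{\nu_k}\qquad(\nu\in\cM_0).
\end{gather}
Let $N,\eta>0$ and $|a_p|=1$. Then for all sufficiently small $\delta>0$, the set of $t$ with
\begin{gather*}
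\max_{p\le N}|p^{-it}-a_p|<\eta,\qquad \max_{s\in K}|P_k(1+it+\delta s)-F_k(s)|<3\varepsilon_k\quad(1\le k\le n)
\end{gather*}
has positive lower density.
\end{lem}

Note that \eqref{dual} is unchanged if a constant is added to $\bm F$. For unimodular completely multiplicative $\omega$, let $A(s,\omega)$ be the Dirichlet series $A$ with its $m$th coefficient multiplied by $\omega(m)$. If $A\in\cW$, then $A(1+it+z)-A(1+it)\to0$ uniformly in $t$ as $z\to0$ in $\HH$. Also, $A(1+it)$ is as close to $A(1,\omega)$ as we wish once $p^{-it}$ is close enough to $\omega(p)$ for all $p$ up to a large enough bound.

We turn to Theorem \ref{T3}. Clearly (iii) implies (i).

\medskip\noindent\emph{(ii) implies (iii).} For $0<x<y$, the definition of $\mu$ gives
\begin{gather*}
\int_x^y|\bu\cdot\bm g|\le\mu(\bu)\log\frac yx\le\liminf_{\delta\to0}\sum_{x<\delta\log p\le y}|\bu\cdot\bv_p| .
\end{gather*}
Let $\nu\in\cM_0$. Approximate $\hat\nu$ uniformly by step functions on $(r,1/r]$, where the sum of the $|\bv_p|$ is at most $M/r^2$. Letting $r\to0$, we obtain
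\begin{gather*}
|\nu(\bm f)|\le\int_0^\infty|\hat\nu(x)\cdot\bm g(x)|\,dx\le h(\hat\nu).
\end{gather*}
Choose $\omega$ with $\omega(p)=a_p$ for $p\le N$. Now apply Lemma \ref{L1} to $\bm F=\bm f-\bm R(1,\omega)$ and $\varepsilon_k=\varepsilon/4$, prescribing sufficiently many of the values $\omega(p)$ with a sufficiently small $\eta$.

\medskip\noindent\emph{(i) implies (ii).} Choose $t_\delta$ so that $\log\bm L(1+it_\delta+\delta s)\to\bm f(s)$ on $K$ as $\delta\to0$. Let $\bm m_\delta$ be the vector measure on $[0,\infty)$ with mass $p^{-it_\delta}\bv_p\,\delta\log p$ at each point $\delta\log p$. Its variation on $[0,x]$ is at most $Mx$. So every sequence $\delta\to0$ has a subsequence along which $\bm m_\delta$ converges vaguely. Any limit $\bm m$ has no mass at $0$ and satisfies
\begin{gather}\label{rep}
\bm f(s)-\bm f(s_0)=\int\frac{e^{-sx}-e^{-s_0x}}x\,d\bm m(x)\qquad(s,s_0\in K).
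\end{gather}
As $K$ is infinite, this determines the right side for all $s\in\HH$. Differentiating, we see that it determines the Laplace transform of $\bm m$. Thus $\bm m$ is unique, and $\bm m_\delta\to\bm m$ as $\delta\to0$.

It follows that the variation of $\bu\cdot\bm m$ on $(x,y)$ is at most $yV(\log(y/x))$, where
\begin{gather*}
V(l)=\liminf_{X\to\infty}\sum_{X<\log p\le e^lX}|\bu\cdot\bv_p| .
\end{gather*}
The function $V$ is nonnegative and superadditive, so $\lfloor l'/l\rfloor V(l)\le V(l')$. Hence
\begin{gather*}
\limsup_{l\to0}V(l)/l\le\inf_{l'>0}V(l')/l'=\mu(\bu)<\infty.
\end{gather*}
Therefore $\bm m$ is absolutely continuous, say $d\bm m=x\bm g(x)\,dx$, and $x|\bu\cdot\bm g(x)|\le\mu(\bu)$ for all $\bu$ at every Lebesgue point of $\bm g$. Put $\bm g=0$ at the other points. Now \eqref{rep} gives (ii). \qed

\section{Proof of Theorem \ref{T1}}

\subsection{Sufficiency}\label{suff}

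\begin{lem}\label{L2}
Let $\nu\in\cM_0$.
\begin{enumerate}
\item[(a)] If the series are independent and $\hat\nu\not\equiv0$, then $h(\hat\nu)>0$.
\item[(b)] If they are locally independent and $\hat\nu_k\not\equiv0$, then $h(\hat\nu)$ has a positive lower bound that does not depend on the components $\nu_j$, $j\ne k$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $y_p=\log p/X$. Then $D(\phi)=\liminf_{X\to\infty}\sum_{y_p\le1}|\phi(y_p)\cdot\bv_p|\,y_p$, and $\sum_{y_p\le\tau}|\bv_p|y_p\le M\tau$ for all $\tau>0$. In particular $D$ is continuous in the supremum norm. In both parts we take $\delta=r/X$ for a fixed $r>0$.

(a) Write $\hat\nu(x)=x^j\Psi(x)$ with $\Psi(0)\ne0$. For small $r$, the function $\phi(y)=\Psi(ry)$ has $D(\phi)>0$. For small $\tau$, the primes with $y_p\le\tau$ contribute at most $D(\phi)/2$. The other primes give $h(\hat\nu)\ge(r\tau)^jD(\phi)/2$.

(b) Let $d\le M$ be the infimum in the definition of local independence, and put $\tau=d/(4M)$. Choose $r$ so that $\hat\nu_k$ has no zero in $(0,r]$, and let $m$ be the minimum of $|\hat\nu_k|$ on $[\tau r,r]$. Take a continuous $\chi$ with $0\le\chi\le1$ that equals $0$ on $[0,\tau]$ and $1$ on $[2\tau,1]$. The function
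\begin{gather*}
\phi(y)=(1-\chi(y))\,\bm e_k+\chi(y)\,\hat\nu(ry)/\hat\nu_k(ry)
\end{gather*}
has $\phi_k\equiv1$. So $d\le D(\phi)\le2M\tau+h(\hat\nu)/m$, that is, $h(\hat\nu)\ge md/2$.
\end{proof}

Let $K$, $f_k$ and $\varepsilon$ be given, and let $\varepsilon'>0$. If $\hat\nu_k\equiv0$, then $\nu_k$ annihilates the polynomials, so $\nu_k(f_k)=0$ by Mergelyan's theorem. In case (a), $h(\hat\nu)$ is therefore positive on the weak* compact set of $\nu\in\cM_0$ with $\norm\nu\le1$ and $\sum|\nu_k(f_k)|\ge\varepsilon'$. By continuity and homogeneity there is a $\kappa$ with
\begin{gather*}
\sum_k|\nu_k(f_k)|\le\kappa h(\hat\nu)+\varepsilon'\norm\nu\qquad(\nu\in\cM_0).
\end{gather*}
In case (b), consider the infimum of $h(\hat\nu)$ over the components other than $\nu_k$. By \eqref{lip} it is weak* continuous in $\nu_k$ on bounded sets. The same argument gives
\begin{gather*}
|\nu_k(f_k)|\le\kappa h(\hat\nu)+\varepsilon'\norm{\nu_k}\qquad(\nu\in\cM_0,\ 1\le k\le n).
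\end{gather*}
Take $\varepsilon'=\varepsilon/(5\Theta)$ in case (a) and $\varepsilon'=\varepsilon/5$ in case (b). If $C_-\ge n\kappa$, then in both cases \eqref{dual} holds for $F_k=\text{const}-f_k/C_k$ and $\varepsilon_k=\varepsilon/(5|C_k|)$.

Since $A_1\cdots A_n\not\equiv0$, there is a $t_0$ with $A_k(1+it_0)\ne0$ for all $k$. Put $z_k=B_k(1+it_0)$ and let $w\ne0$. Apply Lemma \ref{L1} with
\begin{gather*}
F_k=\log\frac{-C_k}{wA_k(1+it_0)}-\frac{f_k}{C_k},\qquad a_p=p^{-it_0},
\end{gather*}
and with $N$ large and $\eta$ small in terms of $\bm C$ and $w$. For small $\delta$ we get a set of $t$ of positive lower density on which, for $s\in K$,
\begin{gather*}
w\big(L_k(1+it+\delta s)-z_k\big)=-C_k\exp\p{-\frac{f_k(s)+\vartheta_k}{C_k}}+\vartheta_k',\qquad|\vartheta_k|\le\frac{4\varepsilon}5,\quad|\vartheta'_k|\le\frac\varepsilon{10}.
\end{gather*}
The right side equals $-C_k+f_k(s)+\vartheta_k+\vartheta_k'+O(1/C_-)$. This proves (a) and (b) for the series $w(L_k-z_k)$, with $C_0$ independent of $w$. To get them for $L_k$, take $w=1$ and replace $f_k$ by $f_k-z_k$.

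\subsection{Necessity}

Let the series be of Euler type and let $K=[1,2]$. Suppose that $C_-$ is large in terms of the $f_k$ and $\varepsilon$, and that \eqref{U} holds for all small $\delta$. For the corresponding $t$, the function $\log L_k(1+it+\delta s)+f_k(s)/C_k$ is within $2\varepsilon/|C_k|$ of a constant on the connected set $K$. Integrating against $\nu\in\cM_0$ and letting $\delta\to0$, we get
\begin{gather}\label{nec}
\Big|\sum_k\frac{\nu_k(f_k)}{C_k}\Big|\le h(\hat\nu)+2\varepsilon\sum_k\frac{\norm{\nu_k}}{|C_k|}.
\end{gather}

Let $\varrho$ be the measure with mass $1$ at $s=1$ and mass $-1$ at $s=2$. Then $0\le\hat\varrho(x)\le xe^{-x}$ for $x\ge0$. Take a continuous $\chi$ with $0\le\chi\le1$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For $Y\ge1$, $|\bu|=1$ and continuous $\phi$, put
\begin{gather*}
\Phi(x)=\hat\varrho(x)\big(\chi(x/Y)\phi(x/Y)+(1-\chi(x/Y))\bu\big).
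\end{gather*}
By \eqref{ps},
\begin{gather}\label{hD}
h(\Phi)\le YD(\phi)+M(1+Y/2)e^{-Y/2}.
\end{gather}

Suppose that the series are not independent, say $D(\bu)=0$ with $|\bu|=1$. Taking $\phi=\bu$ and $Y\to\infty$ shows that $\nu=\varrho\bu$ has $h(\hat\nu)=0$. Then \eqref{nec} fails for $f_k(s)=\overline{u_k}s$, $C_1=\dots=C_n$ and $\varepsilon<1/(4\sqrt n)$. This proves the converse of (a).

Suppose that they are not locally independent. Then $\inf\{D(\phi):\phi_k\equiv1\}=0$ for some $k$. By \eqref{hD} with $\bu=\bm e_k$, there are functions $\Phi$ as above with $\Phi_k=\hat\varrho$ and $h(\Phi)$ arbitrarily small. The functions $(e^{-sx}-e^{-x})e^{x/2}/x$, $s\in K$, span a dense subspace of $C_0[0,\infty)$. Indeed, differentiation in $s$ shows that the Laplace transform of an annihilating measure vanishes on an interval. So the components $\Phi_j$, $j\ne k$, can be approximated in $\norm\cdot_*$ by transforms of measures of total mass zero. By \eqref{lip}, there are $\nu\in\cM_0$ with $\nu_k=\varrho$ and $h(\hat\nu)$ arbitrarily small.

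Take $f_k(s)=s$, $f_j=0$ for $j\ne k$, and $\varepsilon=1/8$. If the series were jointly universal, we could fix a large $C_k$ and let the other constants tend to infinity in \eqref{nec}. This would give $h(\hat\nu)\ge1/(2|C_k|)$ for all these $\nu$, a contradiction. \qed

\subsection{Three examples}\label{examples}

In each example $L_k=e^{P_k}$.

First let $\bm c(p)=(1,(\log p)^i)$. By Mertens' theorem,
\begin{gather*}
D(\phi)=\min_{|z|=1}\int_0^1|\phi_1(y)+zy^i\phi_2(y)|\,dy.
\end{gather*}
So this pair is independent but not locally independent.

Next let $p_j$ be the $j$th prime, and let $\bm c(p)=(1,1)$ except that $\bm c(p_{j^2})=\sqrt{2j}\,(1,-1)$. Then $\av{|c_k|^2}\to2$ and $\av{c_1\overline{c_2}}\to0$, but $\sum_p|c_1(p)-c_2(p)|/p<\infty$. So Corollary \ref{C1} fails for $q=2$.

Finally let $n=1$ and $X_j=2^{2^j}$. Put $c(p)=\log p$ if $X_j<\log p\le2X_j$ for some $j$, and $c(p)=0$ otherwise. Then $D(1)>0$, but \eqref{Mertens} fails. Along $\delta=X_j^{-7/4}$ we have $\sum_pc(p)(\delta\log p)^2p^{-1-\delta}\to0$. So $h(\hat\nu)=0$ for the measure with masses $1,-2,1$ at $1,\frac32,2$, and \eqref{nec} fails for $f(s)=s^2$ and small $\varepsilon$. The proof of \eqref{nec} did not use \eqref{Mertens}, so this series is not universal.

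\section{Proof of Lemma \ref{L1}}\label{sec4}

We pass to unimodular coefficients by the method of linear dependencies of B\'ar\'any and Grinberg \cite{BG}.

\begin{lem}\label{L3}
Let $|d_p|\le1$ for $p>N$. There are unimodular numbers $\omega(p)$ such that
\begin{gather*}
\Big|\sum_{p>N}(\omega(p)-d_p)\bv_pp^{-z}\Big|\le2n\,\frac{|z|}{\Re(z)}\,\sup_{p>N}|\bv_p|\qquad(z\in\HH).
\end{gather*}
\end{lem}

\begin{proof}
Introduce the terms $d_p\bv_p$ one at a time. Whenever $n+1$ of the current coefficients lie in the open unit disc, move them along a linear relation between their vectors until one of them reaches the circle. This preserves the sum. After each step at most $n$ coefficients are not unimodular, and a unimodular coefficient is never changed again.

Let $\omega(p)$ be the final value of the coefficient at $p$, or $1$ if it never reaches the circle. Then every partial sum of $\sum(\omega(p)-d_p)\bv_p$ has norm at most $2n\sup_{p>N}|\bv_p|$. Partial summation gives the lemma.
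\end{proof}

We also use the Kronecker--Weyl theorem \cite[Lemma 1.8]{Steuding}: for any unimodular $\omega(p)$ and $N,\eta>0$, the set of $t$ with $\max_{p\le N}|p^{-it}-\omega(p)|<\eta$ has positive density. By absolute convergence, an approximation by the twists $P_k(1+\delta s,\omega)$ or $L_k(1+\delta s,\omega)$ is therefore shared, up to an arbitrarily small error, by a set of shifts of positive lower density.

\begin{proof}[Proof of Lemma \ref{L1}]
Give $C(K)^n$ the norm $\max_k\max_K|F_k|/\varepsilon_k$, and consider the convex set
\begin{gather*}
Z_\delta=\Big\{\bm b+\sum_pd_p\bv_pp^{-\delta s}:\ \bm b\in\C^n,\ |d_p|\le1\Big\}.
\end{gather*}
We claim that $\operatorname{dist}(\bm F,Z_\delta)<2$ for small $\delta$. Otherwise the Hahn--Banach theorem gives $\delta_j\to0$ and $\nu^{(j)}\in\cM_0$ with
\begin{gather*}
\sum_k\varepsilon_k\norm{\nu_k^{(j)}}=1,\qquad\Re\nu^{(j)}(\bm F)\ge h_{\delta_j}(\hat\nu^{(j)})+2 .
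\end{gather*}
By \eqref{lip}, a weak* limit $\nu$ of a subsequence satisfies $\sum\varepsilon_k\norm{\nu_k}\le1$ and $\Re\nu(\bm F)\ge h(\hat\nu)+2$. This contradicts \eqref{dual}.

Take an element of $Z_\delta$ at distance less than $2$ from $\bm F$. Put $\varepsilon_0=\frac15\min_k\varepsilon_k$, and fix $r>0$ with $Mr\max_K|s|<\varepsilon_0$. Since $|p^{-\delta s}-1|\le|s|\delta\log p$, we can absorb the terms with $\delta\log p\le r$ into $\bm b$ with error less than $\varepsilon_0$. By \eqref{ps} the remaining series is bounded by $M/(\alpha r)$. So the new $\bm b$ is bounded independently of $\delta$.

Enlarge $N$, putting $a_p=1$ at the new primes, until the bound in Lemma \ref{L3} is less than $\varepsilon_0$ for $z\in\delta K$. This does not depend on $\delta$. Let $H$ be a bound, independent of $\delta$, for $|\bm b-\sum_{p\le N}a_p\bv_p|$. By \eqref{div} and the compactness of the unit sphere, there is an $N_1$ with
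\begin{gather*}
\sum_{N<p\le N_1}|\bu\cdot\bv_p|\ge H|\bu|\qquad(\bu\in\C^n).
\end{gather*}
By separation in $\C^n$, we can therefore write $\bm b=\sum_{p\le N_1}d_p\bv_p$ with $|d_p|\le1$, where $d_p=a_p$ for $p\le N$.

If $\delta\log N_1\le r$, inserting the factors $p^{-\delta s}$ in this sum gives an error less than $\varepsilon_0$. Put $d_p=0$ for $N_1<p\le e^{r/\delta}$. Apply Lemma \ref{L3} and then the Kronecker--Weyl theorem, each with error less than $\varepsilon_0$. The total error in the $k$th component is less than $2\varepsilon_k+4\varepsilon_0<3\varepsilon_k$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

\subsection{Preliminary lemmas}

In this section the series are regular and $\beta=\beta(K)$. Let $\mu^*(\bm z)=\max_{\mu(\bu)\le1}|\bu\cdot\bm z|$ be the dual norm. Let $\bm T_Y(s)$ be the partial sum over $m\le e^Y$ of the Dirichlet series $\log\bm L(s)$. By \eqref{ps} we have, for $z\in\HH$,
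\begin{gather}\label{growth}
\sum_p|\bv_pp^{-z}|\ll\log\p{2+\frac1{\Re(z)}},\qquad|(\log\bm L)'(1+z)|\ll\frac1{\Re(z)}.
\end{gather}
Seminorms on $\C^n$ that converge pointwise converge uniformly on the unit sphere. Joining intervals $(X,X+\sqrt X]$, we therefore get, uniformly in $\bu\ne0$,
\begin{gather}\label{equi}
\sum_{Y<\log p\le Y'}|\bu\cdot\bv_p|\sim\mu(\bu)\log\frac{Y'}Y\qquad\text{if }Y\to\infty\text{ and }\frac{Y'-Y}{\sqrt Y}\to\infty .
\end{gather}

Put $K^{-1}=\{1/s:s\in K\}$ and $W(z)=w_K(1/z)$, with $W=1$ on $K^{-1}$. Since $K$ is a continuum, $W$ is continuous on $\overline\HH$. It is positive on $\HH$ and vanishes on $i\R$ and at infinity. Reflection in $i\R$ gives
\begin{gather}\label{W}
W(z)=\beta\Re(z)+O(|z|^2)\qquad(z\to0),
\end{gather}
and $\beta>0$ by Hopf's lemma. We will apply the maximum principle to $\log|G|$, which is subharmonic for holomorphic vector functions $G$.

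\begin{lem}\label{L4}
Let $t\in\R$ and $Y\ge1$.
\begin{enumerate}
\item[(a)] If $|d_p|\le1$ for $\log p>Y$, there is an $\omega$ such that for $z\in\HH$
\begin{gather*}
\log\bm L(1+z,\omega)=\bm T_Y(1+it+z)+\sum_{\log p>Y}d_p\bv_pp^{-z}+O\p{\frac{|z|}{\Re(z)}e^{-\theta Y}}.
\end{gather*}
\item[(b)] Let $C_+$ be large, $Y\ge(\log C_+)^2$, $e^{\ell_k}=-C_k$ and $\sigma>0$. Then $\sigma(\bm C)\ge\sigma$, provided that
\begin{gather*}
|\bu\cdot(\bm\ell-\bm T_Y(1+\sigma+it))|\le\sum_{\log p>Y}|\bu\cdot\bv_p|p^{-\sigma}\qquad(\bu\in\C^n).
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
For (a), put $\omega(p)=p^{-it}$ when $\log p\le Y$, and use Lemma \ref{L3} for the other primes. The tail of $\bm R$ is $O(e^{-\theta Y})$. In (b), separation gives $d_p$ for which the main term in (a) equals $\bm\ell$ at $z=\sigma$. The error is $o(1/C_+)$, so the Kronecker--Weyl theorem finishes the proof.
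\end{proof}

The extremal function of our problem is the entire function
\begin{gather*}
S(x)=\frac{\sin(2\sqrt x)}{2\sqrt x}.
\end{gather*}
Using $\sum_{j\in\mathbb Z}(y+j\pi)^{-2}=1/\sin^2y$, we find for $0<r<\frac12$ that
\begin{gather}\label{Sint}
\int_r^\infty|S(x)|\frac{dx}x=\int_{|y|>2\sqrt r}\frac{|\sin y|}{y^2}\,dy=2\int_{2\sqrt r}^{\pi/2}\frac{dy}{\sin y}+O(r)=\log\frac1r+O(r).
\end{gather}

\begin{lem}\label{L5}
Let $\psi(x)=e^{-x}$ and $\gamma_\psi=\gamma$, or let $\psi=S$ and $\gamma_\psi=0$. Fix $0<r<\frac12$ and let $Y\to\infty$. Then, uniformly in $\bu$,
\begin{gather}\label{wt1}
\sum_{\log p>rY}\abs{\bu\cdot\bv_p\,\psi\p{\frac{\log p}Y}}=\mu(\bu)\p{\log\frac1r-\gamma_\psi+O(r)+o(1)}.
\end{gather}
If $\bm\ell=\sum_pp^{-it}\bv_p\psi(\log p/Y)+\bm R(1+it)+o(1)$, where $t$ may vary with $Y$, then
\begin{gather}\label{wt2}
\mu^*\big(\bm\ell-\bm T_{rY}(1+it)\big)\le\log\frac1r-\gamma_\psi+O(r)+o(1).
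\end{gather}
\end{lem}

\begin{proof}
By \eqref{equi} and $\psi(x)\ll x^{-1/2}$, the sum in \eqref{wt1} tends to $\mu(\bu)\int_r^\infty|\psi(x)|\,dx/x$. Now use \eqref{Sint} or the expansion of the exponential integral. Since $\psi(x)=1+O(x)$, replacing $\psi$ by $1$ for $\log p\le rY$ gives an error $O(r)$. Hence \eqref{wt2} follows from \eqref{wt1}.
\end{proof}

The next lemma rests on the classical orthogonality of $\operatorname{sgn}\sin\tau y$ to integrable functions of exponential type $\tau$, see \cite{Logan}.

\begin{lem}\label{L6}
Let $\Phi:\C\to\C^n$ be entire, and let $\Phi(y^2)$ have exponential type at most $2\sqrt\beta$. Then, as $r\to0$,
\begin{gather*}
\int_r^\infty\mu(\Phi(x))\frac{dx}x\ge\mu(\Phi(0))\log\frac1{\beta r}+O_\Phi(r).
\end{gather*}
\end{lem}

\begin{proof}
We may assume that the integral converges. Put $\tau=2\sqrt\beta$ and $m=\mu(\Phi(0))$, and choose $\bm z$ with $\mu^*(\bm z)\le1$ and $\bm z\cdot\Phi(0)=m$. The function
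\begin{gather*}
E(y)=\big(\bm z\cdot\Phi(y^2)-mS(\beta y^2)\big)/y
\end{gather*}
is odd, entire, integrable on $\R$, and of type at most $\tau$. By the Paley--Wiener theorem its Fourier transform, which is continuous, vanishes outside $(-\tau,\tau)$. The Fourier series of $\operatorname{sgn}\sin\tau y$ converges boundedly and has only the frequencies $\pm\tau,\pm3\tau,\dots$. Hence $\int_0^\infty E(y)\operatorname{sgn}\sin\tau y\,dy=0$, and so
\begin{gather*}
\int_r^\infty\bm z\cdot\Phi(x)\,\operatorname{sgn}S(\beta x)\frac{dx}x=m\int_r^\infty|S(\beta x)|\frac{dx}x+O_\Phi(r).
\end{gather*}
Now use $|\bm z\cdot\Phi|\le\mu(\Phi)$ and \eqref{Sint}.
\end{proof}

The last lemma shows where the type $2\sqrt\beta$ comes from. In its first step we work near a point where a weighted norm of the vector of transforms is largest. A similar device is used in \cite{Pan}.

\begin{lem}\label{L7}
There is a $\rho_0\in(0,1)$ with the following property. Consider a sequence of triples $(J,X,\nu)$ with $J\to\infty$, $X/J\to\infty$ and $\nu\in\cM$. Put $x_p=\log p/X$ and $\Phi(x)=\hat\nu(x/J)$, and assume that
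\begin{gather*}
\norm\nu\le e^J,\qquad\sum_{x_p>\rho_0}|\bv_p\cdot\Phi(x_p)|\le1 .
\end{gather*}
Then $\int_J^{2J}|\Phi(x)|\,dx/x\ll1$. Moreover, along a subsequence, $\Phi$ converges locally uniformly to an entire function $\Phi_\infty$ such that $\Phi_\infty(y^2)$ has exponential type at most $2\sqrt\beta$.
\end{lem}

\begin{proof}
\emph{Step 1: bounds.} Put $\Psi(y)=\Phi(y^2)$ and $\kappa=\max_K|s|^2/\Re(s)$. For $s\in K$ we have $\Re(sy^2)\ge-\kappa(\Im y)^2$, so $|\Psi(y)|\le e^{(1+\kappa)J}$ for $|\Im y|\le J$. On $\R$ the function $\Psi$ is even and tends to $0$ at infinity. So $|\Psi(y)/(y+i)|$ attains its maximum $H$ over $\R$ at some $y_0\ge0$. Apply the three lines theorem to $\Psi(y)/(y+i)$ on $0\le\Im y\le J$. Since $\Psi$ is even, this gives
\begin{gather}\label{strip}
|\Psi(y)|\le\max(H,1)\,(1+|y|)\,e^{(1+\kappa)|\Im y|}\qquad(|\Im y|\le J).
\end{gather}

Suppose that $H\ge1$. Then $|\Psi(y)|\ll|\Psi(y_0)|$ for $|y-y_0|\le2$. By Cauchy's estimate, for $0<\tau<\frac12$,
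\begin{gather*}
|\Psi(y)-\Psi(y_0)|\ll\tau|\Psi(y_0)|\qquad\text{on }I=(y_0+\tau,y_0+2\tau].
\end{gather*}
For fixed $\tau$, \eqref{equi} applies to the primes with $\sqrt{x_p}\in I$, because $(Y'-Y)/\sqrt Y\ge2\tau\sqrt X$. Over these primes, $\sum|\bu\cdot\bv_p|\asymp l|\bu|$ and $\sum|\bv_p|\ll l$ with constants independent of $\tau$, where
\begin{gather*}
l=\log\frac{y_0+2\tau}{y_0+\tau}\ge\frac\tau{1+y_0}.
\end{gather*}
Fix $\tau$ small enough in terms of these constants, and put $\rho_0=\tau^2$. Then
\begin{gather*}
1\ge\sum_{\sqrt{x_p}\in I}|\bv_p\cdot\Phi(x_p)|\gg l\,|\Psi(y_0)|\gg\tau H.
\end{gather*}
So $H\ll1$ in all cases.

By \eqref{strip} and Montel's theorem, a subsequence converges to some $\Phi_\infty$. Also $\Phi(x)\ll1+\sqrt x$ for $x\ge0$, and $\Phi'(x)\ll1$ for $x\ge1$. For integers $j\in[J-1,2J]$, the last bound and \eqref{equi} give
\begin{gather*}
\int_j^{j+1}|\Phi(x)|\frac{dx}x\ll\sum_{j<x_p\le j+1}|\bv_p\cdot\Phi(x_p)|+\frac1j .
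\end{gather*}
Summing over $j$ proves the first assertion.

\emph{Step 2: the type.} Consider the vector function
\begin{gather*}
G(\xi)=\int_K\frac{d\nu(s)}{1+s\xi/J},
\end{gather*}
whose Taylor series at $0$ is $\sum_j\Phi^{(j)}(0)\xi^j$. For $\Re\xi\ge1$ we have $\Re(1/\xi)\ge|\xi|^{-2}$, and hence
\begin{gather*}
G(\xi)=\frac1\xi\int_0^\infty\Phi(x)e^{-x/\xi}\,dx\ll|\xi|^2 .
\end{gather*}
Fix $0<q<1$. The set $\Omega=\{z\in\HH:W(z)<q\}$ has positive distance from $K^{-1}$. So for large $J$ the function $G(1-Jz)/(1+Jz)^2$ is holomorphic and $O_q(e^J)$ on $\overline\Omega$. It is $O(1)$ on $i\R$. By the maximum principle it is $O_q(e^{JW(z)/q})$ on $\Omega$. With \eqref{W} we obtain, for each fixed $R>0$,
\begin{gather*}
\limsup\ \max_{|\xi|=R}|G(\xi)|\ll_q(1+R)^2e^{\beta R/q}.
\end{gather*}
Cauchy's estimate with $R=qj/\beta$ gives $\Phi_\infty^{(j)}(0)\ll_qj^2(e\beta/(qj))^j$ for $j\ge1$. Since $(2j)!/j!\ll(4j/e)^j$, the derivative of order $2j$ of $\Phi_\infty(y^2)$ at $0$ is $O_q(j^2(4\beta/q)^j)$. So the type is at most $2\sqrt{\beta/q}$. Let $q\to1$.
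\end{proof}

\subsection{Proof of part (a)}

The functions $\int_1^2g(x)e^{-sx}dx$, with $g$ continuous, are dense in $\cH(K)$; compare \cite[Lemma 3]{A1}. Indeed, the transform of an annihilating measure vanishes on $[1,2]$, hence everywhere, and Mergelyan's theorem applies. So we may assume that each $f_k$ has this form.

It suffices to take a sequence of pairs $(\bm C,\delta)$ as in (a), with $C_-\to\infty$, and to prove that \eqref{U} eventually holds. Put
\begin{gather*}
J=\log C_+,\qquad X=\frac1{\delta J},\qquad x_p=\frac{\log p}X,\qquad b=(1+\eta)\beta .
\end{gather*}
By hypothesis $\sigma(\bm C)>e^{-\gamma}b/X$. So there are $\sigma\ge e^{-\gamma}b/X$, $t\in\R$ and $\bm\ell$ with
\begin{gather*}
\log\bm L(1+\sigma+it)=\bm\ell+o(1),\qquad e^{\ell_k}=-C_k .
\end{gather*}
By \eqref{growth} we have $X\gg1/\sigma\ge e^{cJ}$ for some constant $c>0$.

For $\rho>0$ put $Y=e^{-\gamma}b\rho/\sigma$, so that $Y\le\rho X$. We let $\rho\to0$ along the sequence, so slowly that $\rho\ge1/J$ and
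\begin{gather}
\mu^*\big(\bm\ell-\bm T_Y(1+it)\big)\le\log\frac1{b\rho}+o(1),\label{slow1}\\
\sum_{\rho<x_p\le1}|\bu\cdot\bv_p|=\mu(\bu)\p{\log\frac1\rho+o(1)}\qquad\text{uniformly in }\bu.\label{slow2}
\end{gather}
This is possible by \eqref{wt2} with $\psi(x)=e^{-x}$, by \eqref{equi}, and by a diagonal argument. Define
\begin{gather*}
\bm F(s)=\bm\ell-\big(f_k(s)/C_k\big)_{k=1}^n-\bm T_Y(1+it+\delta s).
\end{gather*}
Fix $0<\varepsilon_1<\min(1,\varepsilon/3)$. We claim that eventually, for all $\nu\in\cM$ and $\Phi(x)=\hat\nu(x/J)$,
\begin{gather}\label{claim}
|\nu(\bm F)|\le\Sigma(\rho),\qquad\text{where}\quad\Sigma(r)=\sum_{x_p>r}|\bv_p\cdot\Phi(x_p)|+\varepsilon_1e^{-J}\norm\nu .
\end{gather}

Suppose that this fails along a subsequence. Normalize the offending measures by $\Sigma(\rho_0)=\varepsilon_1$. Then Lemma \ref{L7} applies, and we may assume that $\Phi\to\Phi_\infty$. In particular $\Phi(x)=\Phi(0)+O(x)$ on $[0,1]$. Also $\nu_k(f_k)\ll\int_J^{2J}|\Phi|\,dx/x\ll1$. Therefore
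\begin{gather*}
\nu(\bm F)=\Phi(0)\cdot\big(\bm\ell-\bm T_Y(1+it)\big)+O(\rho+1/C_-),
\end{gather*}
and \eqref{slow1} gives $\Sigma(\rho)\le\mu(\Phi(0))\log(1/(b\rho))+o(1)$. For fixed $r<\rho_0$, it follows from \eqref{slow2} and \eqref{equi} that
\begin{gather*}
\Sigma(\rho)-\Sigma(r)=\mu(\Phi(0))\log\frac r\rho+O(r)+o(1).
\end{gather*}
Subtracting, we get
\begin{gather*}
\varepsilon_1\le\Sigma(r)\le\mu(\Phi(0))\log\frac1{br}+O(r)+o(1).
\end{gather*}
For small $r$ this shows that $\Phi_\infty(0)\ne0$. Passing to the limit with \eqref{equi}, first on bounded ranges of $x_p$, we also get
\begin{gather*}
\int_r^\infty\mu(\Phi_\infty(x))\frac{dx}x\le\mu(\Phi_\infty(0))\log\frac1{br}+O(r).
\end{gather*}
Since $b>\beta$, this contradicts Lemma \ref{L6} as $r\to0$. So \eqref{claim} holds.

By \eqref{claim} and the Hahn--Banach theorem, there are $|d_p|\le1$ such that each component of $\bm F-\sum_{x_p>\rho}d_p\bv_pp^{-\delta s}$ is at most $\varepsilon_1/C_+$ in modulus on $K$. Put $d_p=0$ for $Y<\log p\le\rho X$ and apply Lemma \ref{L4}(a). Its error is $o(1/C_+)$, because $Y\gg e^{cJ}/J$. We obtain an $\omega$ with
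\begin{gather*}
\max_{s\in K}\abs{\log L_k(1+\delta s,\omega)-\ell_k+\frac{f_k(s)}{C_k}}\le\frac{2\varepsilon_1}{|C_k|}\qquad(1\le k\le n).
\end{gather*}
Thus $|L_k(1+\delta s,\omega)+C_k-f_k(s)|\le2\varepsilon_1+O(1/C_-)<\varepsilon$ on $K$, and the Kronecker--Weyl theorem gives \eqref{U}. \qed

\subsection{Proof of part (b)}

Take a sequence of triples $(\bm C,\delta,t)$ with $C_-\to\infty$ that satisfy the inequality inside \eqref{U}. This time put $J=\log C_-$, and again $X=1/(\delta J)$ and $x_p=\log p/X$. Fix numbers with
\begin{gather*}
\beta/(1+\eta)<b_0<b<b_1<\beta.
\end{gather*}
It suffices to prove that eventually $\sigma(\bm C)\ge e^{-\gamma}b_0/X$. By \eqref{growth}, $X\ge C_+^c$ for some constant $c>0$.

Since $K$ is connected, there is an $\bm\ell$ with $e^{\ell_k}=-C_k$ such that the function
\begin{gather*}
G(z)=\log\bm L(1+it+\delta/z)-\bm\ell\qquad(z\in\HH)
\end{gather*}
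is $O(e^{-J})$ on $K^{-1}$. By \eqref{growth} we have $G'(z)\ll1/\Re(z)$. In particular $G\ll1$ on the compact set $\{W\ge\frac12\}$, and the maximum principle gives $G\ll e^{-J(2W-1)}$ there.

Fix $q$ with $b_1/\beta<q<1$. By Cauchy's estimate, $G'(z+1/J)\ll e^{-qJ}$ on $K^{-1}$. Also $G'(z+1/J)\ll J$ on $\overline\HH$. A second use of the maximum principle gives
\begin{gather*}
G'(z+1/J)\ll Je^{-qJW(z)}\qquad(z\in\overline\HH).
\end{gather*}
By \eqref{W} there is a $z_0>0$ with $qW(z)\ge b_1z$ on $[0,z_0]$. Integrate from a point of $K^{-1}$ to $z_0$ along a segment, on which $W\gg1$, and then along the real axis. We get
\begin{gather}\label{decay}
G(z+1/J)\ll e^{-b_1Jz}+o(1)\qquad(0\le z\le z_0).
\end{gather}

The functions $G(\xi/J)$ are bounded at $\xi=1$ and have derivative $O(1/\Re\xi)$. So they are $O(\log(1+|\xi|))$ for $\Re\xi\ge1$. Every subsequence has a further subsequence that converges locally uniformly on $\HH$, say to $G_\infty$. The function $G_\infty(\xi)\xi^{-1/4}e^{b_1\xi}$ is bounded on the line $\Re\xi=1$, and by \eqref{decay} also on $[1,\infty)$. By the Phragm\'en--Lindel\"of principle in the two quadrants, it is bounded for $\Re\xi\ge1$. Moving the contour to the right, we see that the integral of $G_\infty(\xi)e^{b\xi}\xi^{-3/2}$ over $\Re\xi=1$ vanishes. Dominated convergence now gives
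\begin{gather}\label{zero}
\int_{1-i\infty}^{1+i\infty}G(\xi/J)\,e^{b\xi}\xi^{-3/2}\,d\xi\to0 .
\end{gather}

On the other hand, expanding $e^{-x/\xi}$ shows that
\begin{gather*}
\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{-x/\xi}e^{b\xi}\xi^{-3/2}\,d\xi=\sum_{j=0}^\infty\frac{(-x)^jb^{j+1/2}}{j!\,\Gamma(j+\frac32)}=2\sqrt{b/\pi}\,S(bx).
\end{gather*}
Uniformly on this line,
\begin{gather*}
G(\xi/J)=\sum_pp^{-it}\bv_pe^{-x_p/\xi}+\bm R(1+it)-\bm\ell+o(1).
\end{gather*}
By \eqref{growth} we may integrate termwise in \eqref{zero}. This gives the formula
\begin{gather*}
\bm\ell=\sum_pp^{-it}\bv_pS(bx_p)+\bm R(1+it)+o(1).
\end{gather*}

Put $\sigma=e^{-\gamma}b_0/X$ and $Y=rX/b$, where $r$ is small and fixed. Then $\bm T_Y(1+\sigma+it)=\bm T_Y(1+it)+O(r)$. By \eqref{wt2} with $\psi=S$, and \eqref{wt1} with $\psi(x)=e^{-x}$,
\begin{align*}
\mu^*\big(\bm\ell-\bm T_Y(1+\sigma+it)\big)&\le\log\frac1r+O(r)+o(1),\\
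\sum_{\log p>Y}|\bu\cdot\bv_p|p^{-\sigma}&=\mu(\bu)\p{\log\frac1r+\log\frac b{b_0}+O(r)+o(1)}.
\end{align*}
Since $b>b_0$, Lemma \ref{L4}(b) applies if $r$ is small enough. It gives $\sigma(\bm C)\ge\sigma$. \qed

\subsection{The size of $\sigma(\bm C)$}\label{size}

Let $J=\log C_+$ be large. By \eqref{growth}, $\sigma(\bm C)\le e^{-cJ}$ for some constant $c>0$. For a lower bound, use Lemma \ref{L4}(b) with $t=0$, $Y=J^2$, $\sigma=e^{-c'J}$ and principal logarithms $\ell_k$. The left side of its hypothesis is $O(J|\bu|)$. By \eqref{equi}, the right side is $\gg(c'J-2\log J)|\bu|$. So $\sigma(\bm C)\ge e^{-c'J}$ for a large constant $c'$.

Now let $L=\zeta$. If $|\zeta(1+\sigma+it)+C|<1$, then $|C|-1<\zeta(1+\sigma)$. Hence $\sigma(C)\le(1+o(1))/|C|$. In the other direction, fix $0<\eta<1$ and a small $r>0$, and put
\begin{gather*}
t=0,\qquad \sigma=\frac{1-\eta}{|C|},\qquad Y=\frac r\sigma,\qquad I=\int_r^\infty e^{-x}\frac{dx}x.
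\end{gather*}
Then $\sum_{\log p>Y}p^{-1-\sigma}=I+o(1)$ and $T_Y(1+\sigma)=\log(1/\sigma)-I+o(1)$. So, with the principal logarithm,
\begin{gather*}
|\log(-C)-T_Y(1+\sigma)|\le|I+\log(1-\eta)+i\pi|+o(1).
\end{gather*}
The main term on the right is less than $I$ once $I$ is large, that is, once $r$ is small. Lemma \ref{L4}(b) gives $\sigma(C)\ge(1-\eta)/|C|$ for large $|C|$. Thus $\sigma(C)\sim1/|C|$.

\end{document}
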